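# From Resonant Painlevé VI to the Exact Scalar Spectrum of Sasaki–Einstein Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the isomonodromic problem attached to scalar fields on $Y^{p,q}$ and $L^{a,b,c}$. Every regular mode leads to Heun equations with two resonant singularities. We construct the corresponding Painlevé VI tau function as a bordered Fredholm determinant of Gauss functions. We prove that its zeros determine the whole Laplace spectrum, with multiplicities, in every charge sector. Completeness rests on a lower bound for the conformal dimension in terms of the number of nodes. We also determine exactly when the monodromy of a mode is reducible, show that the towers above chiral mesons are not equally spaced, and solve the confluent limit $p\to\infty$ with a Painlevé III tau function.

## 1 Introduction

In the AdS/CFT correspondence, each eigenvalue $E=\Delta(\Delta+4)$ of the scalar Laplacian on a Sasaki–Einstein five-manifold fixes the dimensions of a multiplet of operators in the dual gauge theory. The main explicit families of such manifolds are $Y^{p,q}$ [2] and its extension $L^{a,b,c}$ [3]. Protected modes are understood in general terms [4], but much less is known about the others.

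Kihara, Sakaguchi and Yasui reduced the problem on $Y^{p,q}$ to a Heun equation [5]. Oota and Yasui obtained two coupled Heun equations on $L^{a,b,c}$, found polynomial solutions of degrees zero and one, and left the full spectrum open [6]. Asymptotic estimates and comparison bounds on $Y^{p,q}$ were given in [7].

Avramov, Dimov, Radomirov, Rashkov and Vetsov [1] attached a Painlevé VI equation to $Y^{p,q}$. They left three cases for future work: resonant singularities, irregular singularities and the spaces $L^{a,b,c}$. Resonance is in fact unavoidable, since regularity makes two exponent differences integers for every mode.

Our tools have a long history. Heun equations are known to arise at movable singularities of Painlevé transcendents [8, 9], and this has been used to derive quantization conditions [10]. The idea of pairing a zero of one tau function with the logarithmic derivative of its neighbour appears in [11]. Resonant Floquet exponents have recently been studied by resumming instanton series [12].

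The determinant used below is of the integrable type of [13]. Without its border, it was identified as a Painlevé VI tau function in [14], and the case of integer degree was treated in [15]. Borders are known to implement Schlesinger transformations [16, 17]. Commuting integral and differential operators go back to [18], and Heun polynomials were related to degenerate orthogonal polynomials in [19].

The new results are the following.

1. For arbitrary integer exponents and real degree, the zeros of an explicit entire tau function are real and simple. They correspond one-to-one to regular Heun functions, and the functions that can be missed are identified.
2. Every mode with $n$ nodes satisfies $\Delta\ge 2n+|\theta_1|+|\theta_2|+|\theta_3|$, where the $\theta_i$ are its exponents. No physical mode is therefore missed.
3. These two facts give an exact and complete quantization condition on all $Y^{p,q}$ and $L^{a,b,c}$, with no genericity assumption.

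Section 2 derives the Heun equations and the lower bound. Section 3 constructs the tau function and studies its zeros. Section 4 contains the quantization condition, its consequences and the confluent limit. Section 5 concludes, and the appendices collect local computations.

## 2 Sasaki–Einstein spaces $L^{a,b,c}$ and $Y^{p,q}$

### 2.1 Scalar Laplacian on $L^{a,b,c}$

The metric is built from two cubics,
$$F(x)=x(x-\alpha)(x-\beta)-\mu,\qquad G=F+\mu,\qquad \mu>0 .$$
The roots $x_i$ of $F$ satisfy $0<x_1<x_2<\alpha<\beta<x_3$. The non-angular coordinates are $x\in[x_1,x_2]$ and $y\in[\alpha,\beta]$, where $y$ is the function $\Delta_\theta$ of [6].

For a mode with Reeb charge $r$ and angular charges $N_\phi,N_\psi$, put
$$P(x)=\tfrac12\big[r(x-\alpha)(x-\beta)+\alpha N_\phi(x-\beta)+\beta N_\psi(x-\alpha)\big],$$
$$\mathcal L_X=\partial_xX\partial_x-\frac{P^2}{X}-\frac{E-r^2}{4}\,x,\qquad X=F,G. \tag{2.1}$$
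The Laplacian, Eq. (3.5) of [6], then satisfies
$$\tfrac14(y-x)(\Box+E)=\mathcal L_F(x)-\mathcal L_G(y). \tag{2.2}$$
Separation of variables gives $\mathcal L_FR=\Lambda R$ and $\mathcal L_GS=\Lambda S$ with a common constant $\Lambda$.

### 2.2 Scalar Laplacian on $Y^{p,q}$

We write $x$ for the radial coordinate of [1, 5], and $l$ for the parameter fixing the period of the circle fibre. The radial equation is again $\mathcal L_FR=\Lambda R$, now with
$$F=(x-1)^2(x+\tfrac12)-\mu,\qquad P=\tfrac14(x-1)\Big(\frac{N_\alpha}{l}+2rx\Big),\qquad r=3N_\psi-\frac{N_\alpha}{2l}.$$
Here $\mu>0$, and the roots of $F$ are
$$x_{1,2}=\frac{2p\mp3q-\sqrt{4p^2-3q^2}}{4p}<1,\qquad x_3=\tfrac32-x_1-x_2 .$$
The second equation is solved by $SU(2)$ harmonics of spin $J\in|N_\psi|+\mathbb Z_{\ge0}$. It fixes $\Lambda$ to be
$$\Lambda_J=\tfrac32\big(J(J+1)-N_\psi^2\big)-\tfrac14(E-r^2). \tag{2.3}$$

### 2.3 Resonant Heun equations

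Label the roots of $X$ so that the physical interval has ends $e_1,e_2$, with $e_2$ between $e_1$ and $e_3$. Thus $(e_1,e_2,e_3)=(x_1,x_2,x_3)$ for $F$, and $(\beta,\alpha,0)$ for $G$. The exponents at $e_i$ are $\pm\theta_i/2$, where
$$\theta_i=\frac{2P(e_i)}{X'(e_i)},\qquad \theta_1+\theta_2+\theta_3=r .$$
The numbers $\theta_1,\theta_2$ are the charges of the mode under the circles that collapse at $e_1,e_2$. They are therefore integers. On $Y^{p,q}$ they are
$$\theta_1=N_\psi-\tfrac12(p+q)N_\alpha,\qquad \theta_2=N_\psi+\tfrac12(p-q)N_\alpha .$$

Define
$$k=|\theta_1|,\quad m=|\theta_2|,\quad \gamma=|\theta_3|,\quad \Delta=2\nu+k+m+\gamma,\quad z=\frac{x-e_1}{e_3-e_1},\quad t=\frac{e_2-e_1}{e_3-e_1}. \tag{2.4}$$
Then $0<t<1$. Writing the solution as $z^{k/2}(t-z)^{m/2}(1-z)^{\gamma/2}f(z)$, we obtain
$$z(z-1)(z-t)\Big[f''+\Big(\frac{k+1}{z}+\frac{m+1}{z-t}+\frac{\gamma+1}{z-1}\Big)f'\Big]-\nu(\nu+k+m+\gamma+2)(z-t)f=\lambda f. \tag{2.5}$$
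The accessory parameter $\lambda$ is related to $\Lambda$ by
$$\Lambda=(e_3-e_1)\lambda+\tfrac12\big[c_1(e_2-e_3)+c_3(e_2-e_1)\big]-\tfrac14(E-r^2)e_2, \tag{2.6}$$
where $c_i=|\theta_i|+|\theta_2|+|\theta_i\theta_2|-\theta_i\theta_2$.

A mode is regular when $f$ is holomorphic at both $0$ and $t$. This is the Friedrichs realization of a Sturm–Liouville problem on $(0,t)$ with weight $z^k(t-z)^m(1-z)^\gamma$. Its eigenvalues $\lambda_0>\lambda_1>\dots$ are simple, and the eigenfunction $f_n$ has $n$ zeros in $(0,t)$. Setting $z=t$ in (2.5) gives
$$\lambda_n=t(t-1)(m+1)\,f_n'(t)/f_n(t). \tag{2.7}$$

If $\nu\in\mathbb Z_{\ge0}$, the operator in (2.5) preserves polynomials of degree at most $\nu$. This space then contains $\nu+1$ eigenfunctions, each with at most $\nu$ zeros, so these are $f_0,\dots,f_\nu$. The same argument with $\gamma\to-\gamma$ shows that $(1-z)^\gamma f_n$ is a polynomial when $n\le\nu+\gamma\in\mathbb Z$.

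Let $\Lambda_n^F$ and $\Lambda^G_{n'}$ be the corresponding values of $\Lambda$. The first sequence decreases and the second increases. By (2.2), the eigenspace of energy $E$ in a charge sector is spanned by the products $R_nS_{n'}$ for which $\Lambda_n^F=\Lambda_{n'}^G$. First-order perturbation theory gives
$$\partial_E\big(\Lambda_n^F-\Lambda^G_{n'}\big)=\tfrac14\big(\langle y\rangle-\langle x\rangle\big)\ge\tfrac14(\alpha-x_2)>0. \tag{2.8}$$
Each pair $(n,n')$ therefore yields exactly one eigenvalue. On $Y^{p,q}$ the same holds with $\Lambda_J$ in place of $\Lambda^G_{n'}$, and with $1$ in place of $\langle y\rangle$ and $\alpha$.

### 2.4 A lower bound for the dimension

Consider a mode whose $F$-factor has $n$ nodes. Complex conjugation reverses all charges, so we may assume $\theta_3\ge0$. Let $E_*$ be the energy at which $\nu=n$, so that $\Delta_*=2n+k+m+\gamma$.

At this energy $f_n$ is a polynomial of degree $n$ with all its zeros inside the interval. Hence $R_n=e^{\int P/F}\,\Pi$, where
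$$\Pi\propto(x-e_1)^{(k-\theta_1)/2}(x-e_2)^{(m-\theta_2)/2}f_n .$$
This is a polynomial of degree $M=(\Delta_*-r)/2$ with all its zeros in $[x_1,x_2]$. Outside that interval $\Pi''/\Pi\ge0$, and the inequality is strict if $M\ge2$.

For either cubic,
$$e^{-\int P/X}\mathcal L_X\,e^{\int P/X}\Pi=X\Pi''+(X'+2P)\Pi'+\big(P'-\tfrac14(E-r^2)x\big)\Pi . \tag{2.9}$$
Since $G-F=\mu$, the function $Z=e^{\int P/G}\Pi$ satisfies
$$\mathcal L_GZ=\big(\Lambda^F_n+\mu\,\Pi''/\Pi\big)Z ,$$
and it has no zeros in $(\alpha,\beta)$.

We now use Barta's argument [20]. For a real test function $\omega$ supported in $(\alpha,\beta)$,
$$\int\omega\,\mathcal L_G\omega=\int|G|Z^2\big((\omega/Z)'\big)^2+\int\frac{\mathcal L_GZ}{Z}\,\omega^2 .$$
It follows that, at $E=E_*$,
$$\Lambda^G_{n'}\ge\Lambda^G_0\ge\Lambda_n^F+\mu\min_{[\alpha,\beta]}\Pi''/\Pi .$$
By (2.8), the true eigenvalue satisfies $E\ge E_*$. The roles of the two equations can be exchanged: both $\mu$ and the gradient term then change sign, and the conclusion is the same.

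On $Y^{p,q}$ we instead evaluate (2.9) at $x=1$, where $F=-\mu$, $F'=P=0$ and $P'=\frac32N_\psi$. This gives
$$\Lambda_J-\Lambda_n^F=\mu\frac{\Pi''(1)}{\Pi(1)}+\tfrac32(J-N_\psi)(J+N_\psi+1)\ge0 . \tag{2.10}$$
We have proved the following.

**Theorem 1.** *For every mode on $Y^{p,q}$ or $L^{a,b,c}$, and for each of its Heun equations, the number $n$ of nodes satisfies $n\le\nu$. Equivalently,*
$$\Delta\ge2n+|\theta_1|+|\theta_2|+|\theta_3| . \tag{2.11}$$
*With the convention $\theta_3\ge0$, equality forces $\Delta=r$ or $\Delta=r+2$.*

This refines the unitarity bound $\Delta\ge|r|$.

## 3 Isomonodromic deformation of resonant Fuchsian equations

### 3.1 General setup

Fix integers $k,m\ge0$, real numbers $\gamma,\nu\ge0$, and $0<t<1$. Put
$$N=\nu+\lfloor m/2\rfloor+1,\qquad w(z)=z^k(1-z)^\gamma .$$
Let $\varphi$ be the column with entries
$$\varphi_1={}_2F_1(-N,N+k+\gamma+1;k+1;z),\qquad \varphi_2={}_2F_1(1-N,N+k+\gamma;k+1;z).$$
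It solves $\varphi'=A\varphi$ with $A=A_0/z+A_1/(z-1)$, where
$$A_0=\begin{pmatrix}a_0&-a_0\\a_0+k&-a_0-k\end{pmatrix},\qquad A_0+A_1=\begin{pmatrix}N&0\\0&-N-k-\gamma\end{pmatrix},\qquad a_0=\frac{N(N+\gamma)}{2N+k+\gamma}.$$
The eigenvalues of $A_0$ are $0,-k$, and those of $A_1$ are $0,-\gamma$.

Let $K$ be the integral operator on $(0,t)$ with kernel
$$K(z,\zeta)=w(\zeta)\,\frac{\varphi_1(z)\varphi_2(\zeta)-\varphi_2(z)\varphi_1(\zeta)}{\zeta-z}. \tag{3.1}$$
Let $g_1,g_2,\dots$ be the sequence $\varphi_1,\varphi_2,z\varphi_1,z\varphi_2,z^2\varphi_1,\dots$. Define
$$\tau_j(\xi,t)=\det(1-\xi K)\;\mathrm{Wr}\big[(1-\xi K)^{-1}g_1,\dots,(1-\xi K)^{-1}g_j\big](t), \tag{3.2}$$
where Wr is the Wronskian in $z$. We need only $j=m$ and $j=m+1$, with the same $N$. Fredholm's expansion gives the explicit series
$$\tau_j=\sum_{i\ge0}\frac{(-\xi)^i}{i!}\int_{(0,t)^i}\det\begin{pmatrix}K(\zeta_a,\zeta_b)&g_c(\zeta_a)\\ \partial_z^{d}K(t,\zeta_b)&g_c^{(d)}(t)\end{pmatrix}d^i\zeta ,$$
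with $1\le a,b\le i$, $1\le c\le j$ and $0\le d<j$.

**Rows.** Let $\mathcal O$ be the space of holomorphic functions in the unit disc, and let $\mathcal O_j=(z-t)^j\mathcal O$. Let $\mathcal V_j$ be the space of polynomial rows $\pi=(\pi_1,\pi_2)$ of degrees at most
$$(d_1,d_2)=\big(\lceil j/2\rceil-1,\ \lfloor j/2\rfloor-1\big).$$
Then $\mathcal V_j\varphi$ is the span of $g_1,\dots,g_j$.

On rows define $D\eta=\eta'+\eta A$, so that $(D\eta)\varphi=(\eta\varphi)'$. The row $\varpi=w\,(\varphi_2,-\varphi_1)$ satisfies $D\varpi=0$ and $\varpi\varphi=0$. Put
$$Cu(z)=\int_0^t\frac{u(\zeta)\varpi(\zeta)}{\zeta-z}\,d\zeta,\qquad \ell(z)=\log\frac{z-t}{z}.$$
Then $(Cu)\varphi=Ku$, and $Cu-u\varpi\ell$ is holomorphic in the disc.

We say that $u\in\mathcal O$ *solves problem $j$* if $u-\xi Ku=\pi\varphi$ for some $\pi\in\mathcal V_j$. Its row $\eta=\pi+\xi Cu$ is holomorphic off $[0,t]$ and satisfies
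$$\eta_i=O(z^{d_i})\ \text{ at }\infty,\qquad \eta=h+\xi u\varpi\ell\ \text{ in the disc}, \tag{3.3}$$
with $h$ holomorphic and $h\varphi=u$. By Liouville's theorem, every row with these properties arises in this way. Let $\mathcal N_j(\xi)$ be the space of solutions of problem $j$ that lie in $\mathcal O_j$.

For two such rows, the logarithms cancel in the following determinants:
$$\det(\eta;\tilde\eta)=\det(h;\tilde h),\qquad \det(\eta;D\tilde\eta)=\det(h;D\tilde h)-\xi w\,u\tilde u\,\ell' . \tag{3.4}$$
Since $\varphi(t)\ne0$, the first determinant vanishes at $t$ to at least the smaller of the orders of $u$ and $\tilde u$.

**The Heun operator.** On $u=(z-t)^mf$, the operator in (2.5) becomes, up to an additive constant,
$$\mathcal H=z(z-1)(z-t)\Big[\partial^2+\Big(\frac{k+1}{z}+\frac{1-m}{z-t}+\frac{\gamma+1}{z-1}\Big)\partial\Big]-(\nu+m)(\nu+k+\gamma+2)z .$$
It preserves $\mathcal O_m$, and its eigenfunctions there are exactly $u_n=(z-t)^mf_n$. It acts on rows through $\partial\to D$. Appendices A and B establish three facts.

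- **(A)** $\mathcal H\mathcal V_m\subset\mathcal V_m$, and $\mathcal HCu-C\mathcal Hu\in\mathcal V_m$ for $u\in\mathcal O_m$.
- **(B)** The map $\pi\mapsto\pi\varphi$ is injective on $\mathcal V_{m+1}$. If $Ku_n\in\mathcal V_m\varphi$, then $n>\nu$ and $u_n\notin\mathcal V_m\varphi$.
- **(C)** The monodromy of the hypergeometric system at $0$ is a nontrivial unipotent matrix fixing $\varphi$. The ratio $\varphi_1/\varphi_2$ can be rational only if $\nu$ or $\nu+\gamma$ is an integer.

**The determinant.** Take the Hardy space of a disc whose radius lies between $t$ and $1$. On its direct sum with $\mathcal V_j\cong\mathbb C^j$, define
$$\mathcal B(\xi)(u,\pi)=\big(u-\xi Ku-\pi\varphi;\ u(t),\dots,u^{(j-1)}(t)\big).$$
This operator is the identity plus a trace-class operator. Taking a Schur complement shows that $\tau_j=\det\mathcal B$. Hence $\tau_j$ is entire in $\xi$, and by (B) it vanishes exactly when $\mathcal N_j(\xi)\neq0$.

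Where $\tau_j\neq0$, we have $\partial_t\log\tau_j=\operatorname{Tr}\mathcal B^{-1}\partial_t\mathcal B$. The operator $\partial_tK$ is $u\mapsto u(t)K(\cdot,t)$. For $j\ge1$ it does not contribute, because the first component of $\mathcal B^{-1}(g;0)$ vanishes at $t$. Only the last derivative in the border remains, and
$$\partial_t\log\tau_j=j\,c_*,\qquad u_*=(z-t)^{j-1}\big(1+c_*(z-t)+\dots\big). \tag{3.5}$$
Here $u_*$ is the unique solution of problem $j$ with this leading term. For $j=0$ we have instead
$$\partial_t\log\tau_0=-\xi u_*(t),\qquad u_*=(1-\xi K)^{-1}K(\cdot,t). \tag{3.6}$$

### 3.2 The Schlesinger system and Painlevé VI

Suppose $\tau_m\neq0$, and let $d_1,d_2$ refer to $j=m$. Since $\mathcal B$ is invertible, there is a matrix $Y$ whose rows come from solutions of problem $m+2$ lying in $\mathcal O_m$, normalized by
$$Y=\big(1+O(1/z)\big)\operatorname{diag}(z^{d_1+1},z^{d_2+1}).$$
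By (3.4), $\det Y=(z-t)^m$.

In the disc, $Y=H(1+\xi\ell\,\varphi\varpi)$ with $H$ holomorphic. Put $\Psi=Y\varphi=H\varphi$. The matrices $B=(DY)Y^{-1}$ and $U=(\partial_tY)Y^{-1}$ are then single-valued:
$$B=(DH)H^{-1}+\xi\ell'\,\Psi\varpi H^{-1},\qquad U=(\partial_tH)H^{-1}+\xi(\partial_t\ell)\,\Psi\varpi H^{-1}.$$

Complete $\varphi$ to a fundamental matrix $\Phi=(\varphi,\chi)$ with $\varpi\chi=1$. Near $z=t$,
$$Y\Phi=\hat H(z)\begin{pmatrix}(z-t)^m&0\\0&1\end{pmatrix}\begin{pmatrix}1&\xi\log(z-t)\\0&1\end{pmatrix}, \tag{3.7}$$
with $\hat H$ holomorphic and invertible. Both $B$ and $U$ are $O(1/z)$ at infinity. Therefore
$$B=\frac{B_0}{z}+\frac{B_t}{z-t}+\frac{B_1}{z-1},\qquad U=-\frac{B_t}{z-t}.$$
The compatibility of $DY=BY$ and $\partial_tY=UY$ is the Schlesinger system.

The local exponents are as follows.

- The matrix $B_0$ has trace $-k$ and annihilates $\Psi(0)\neq0$, so its eigenvalues are $0,-k$.
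- The matrix $B_1$ is conjugate to $A_1$.
- By (3.7), $B_t$ has eigenvalues $m,0$.
- At infinity the eigenvalues differ by $2N+k+\gamma+d_1-d_2=\Delta+2$.

The monodromy is explicit. It equals $\left(\begin{smallmatrix}1&2\pi i\xi\\0&1\end{smallmatrix}\right)$ around $t$, and it is hypergeometric along loops that avoid $[0,t]$.

It remains to identify the Hamiltonian $\operatorname{Tr}B_tB_{\rm reg}$, where $B_{\rm reg}=B_0/t+B_1/(t-1)$. Write $\Psi=(z-t)^m(\Psi_0+\Psi_1(z-t)+\dots)$. Let $v$ be the first row of $\hat H(t)^{-1}$ if $m\ge1$, and the second row if $m=0$. By (3.7), $B_t=m\Psi_0v$ in the first case and $B_t=\xi\Psi_0v$ in the second. In both cases $\Psi'=B\Psi$ gives $vB_{\rm reg}\Psi_0=v\Psi_1$.

If $m\ge1$, then $vH(t)=0$. The row $vY/(z-t)$ therefore satisfies (3.3) for problem $m$. Hence $u_*=v\Psi/(z-t)$ and $c_*=v\Psi_1$.

If $m=0$, then $vH(t)=\varpi(t)$. Hence $(vY-\varpi(t))/(t-z)=\xi Cu$ with $u=v\Psi/(t-z)$. Pairing with $\varphi$ shows that $u=u_*$, so $u_*(t)=-v\Psi_1$.

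Comparing with (3.5) and (3.6), we find for every $m$ that
$$\partial_t\log\tau_m=\operatorname{Tr}B_tB_{\rm reg}. \tag{3.8}$$

Now replace the residues by their traceless parts, and set
$$\sigma=t(t-1)\partial_t\log\tau_m+\tfrac m2\big(k(t-1)+\gamma t\big)=(t-1)\operatorname{Tr}B_0B_t+t\operatorname{Tr}B_1B_t .$$
The Schlesinger equations give
$$\sigma'=\operatorname{Tr}(B_0+B_1)B_t,\qquad t(t-1)\sigma''=-\operatorname{Tr}[B_0,B_t]B_1 .$$
For three traceless $2\times2$ matrices, the square of the last trace is $-2$ times their Gram determinant. With $\delta=\frac14\big((\Delta+2)^2-k^2-m^2-\gamma^2\big)$, this yields
$$\big(t(t-1)\sigma''\big)^2=-2\det\begin{pmatrix}k^2/2&t\sigma'-\sigma&\delta-\sigma'\\t\sigma'-\sigma&m^2/2&\sigma-(t-1)\sigma'\\ \delta-\sigma'&\sigma-(t-1)\sigma'&\gamma^2/2\end{pmatrix}. \tag{3.9}$$
This is the $\sigma$-form of Painlevé VI [16] with exponent differences $(k,m,\gamma,\Delta+2)$. For $Y^{p,q}$ these are the monodromy exponents of [1], where the deformation parameter is $1/t$.

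### 3.3 Zeros of the tau function and Heun functions

**Each zero gives one solution.** Let $0\ne u\in\mathcal N_m(\xi)$ have row $\eta$. By (3.4), $\det(\eta;D\eta)$ is rational, with at most simple poles at $0$ and $1$. It is $O((z-t)^{m-1})$ at $t$ and $O(z^{m-3})$ at infinity. Hence
$$z(z-1)\det(\eta;D\eta)=W\,(z-t)^{m-1} \tag{3.10}$$
for a constant $W$.

Suppose that $W=0$. Then $D\eta$ is proportional to $\eta$, and pairing with $\varphi$ gives $D(\eta/u)=0$. The row $\eta/u$ is single-valued in $t<|z|<1$, so by (C) it annihilates $\varphi$. This contradicts $\eta\varphi=u$. Thus $W\neq0$.

Let $\tilde u\in\mathcal N_j(\xi)$, with $j=m$ or $m+1$. The polynomial $\det(\eta;\tilde\eta)$ has degree less than $m$ and a zero of order $m$, so it vanishes. Hence $\tilde\eta=\rho\eta$. The function $\rho$ equals $\tilde u/u$ in the disc and is meromorphic outside $[0,t]$, so it is rational. Applying (3.10) to both rows gives
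$$W\rho^2=\tilde W(z-t)^{j-m}.$$
For $j=m$ this makes $\rho$ constant, and for $j=m+1$ it forces $\rho=0$. Therefore $\dim\mathcal N_m(\xi)=1$ and $\tau_{m+1}(\xi,t)\neq0$.

**The solution is a Heun function.** By (A), $\mathcal H$ preserves $\mathcal N_m(\xi)$. This line is therefore spanned by some $u_n$.

The function $u_n$ also solves problem $m+1$ and vanishes to order exactly $m$. So it is a multiple of the function $u_*$ in (3.5) for $j=m+1$, and $c_*=f_n'(t)/f_n(t)$. With (2.7) we obtain
$$\lambda_n=t(t-1)\,\partial_t\log\tau_{m+1}(\xi,t), \tag{3.11}$$
where the derivative is taken at fixed $\xi$.

**Completeness.** If $u_n$ belonged to two different values of $\xi$, both $u_n$ and $Ku_n$ would lie in $\mathcal V_m\varphi$, contrary to (B). Different zeros thus give different $n$. In particular the zeros are countable, so we can choose a real $\xi_0$ with $\tau_m(\xi_0,t)\ne0$.

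For $u\in\mathcal O_m$, let $Tu$ be the unique element of $\mathcal O_m$ such that
$$(1-\xi_0K)Tu-Ku\in\mathcal V_m\varphi .$$
By (A), $T$ commutes with $\mathcal H$. Hence $Tu_n=T_nu_n$ with $T_n$ real. If $T_n\ne0$, then $\xi_0+1/T_n$ is a zero of $\tau_m$ belonging to $u_n$. If $T_n=0$, then $Ku_n\in\mathcal V_m\varphi$, and (B) gives $n>\nu$.

Since $\mathcal B$ is linear in $\xi$, the order of a zero is the dimension of the corresponding generalized eigenspace of $T$. That space is finite-dimensional and invariant under the symmetric operator $\mathcal H$. It is therefore spanned by some of the $u_n$, which are eigenvectors of $T$. So it coincides with $\mathcal N_m(\xi)$, and the zero is simple.

**Theorem 2.** *The function $\tau_m(\xi,t)$ is a Painlevé VI tau function, satisfying (3.9). Its zeros in $\xi$ are real and simple. Formula (3.11) maps them injectively into the spectrum of (2.5), and the image contains every $\lambda_n$ with $n\le\nu$.*

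## 4 Applications to $Y^{p,q}$, $L^{a,b,c}$ and the confluent limit

### 4.1 The exact spectrum

Fix the charges and a trial dimension $\Delta\ge0$. For $X=F,G$, take the parameters (2.4). Let $\mathcal S_X(\Delta)$ be the set of values (2.6) obtained from (3.11) as $\xi$ runs over the zeros of $\tau_m$. If $\nu<0$, let this set be empty.

By Theorem 2, $\mathcal S_X$ consists of eigenvalues of $\mathcal L_X$ and contains all those with $n\le\nu$. By Theorem 1, no mode uses any other eigenvalue. This proves our main result.

**Theorem 3.** *In every charge sector of $L^{a,b,c}$, the multiplicity of $E=\Delta(\Delta+4)$ equals the number of elements of $\mathcal S_F(\Delta)\cap\mathcal S_G(\Delta)$.*

*On $Y^{p,q}$, a multiplet with quantum numbers $(J,N_\psi,N_\alpha)$ and dimension $\Delta$ exists if and only if $\nu\ge0$ and some real $\xi$ satisfies*
$$\tau_m(\xi,t)=0,\qquad (t-1)\,\partial_t\log\tau_{m+1}(\xi,t)=\frac pq\Big[J(J+1)-N_\psi^2-\frac{(1-x_2)(E-r^2)}{6}\Big]+\frac{c_1(1-t)}{2t}-\frac{c_3}{2}, \tag{4.1}$$
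*where $t=2q/\big(q+\sqrt{4p^2-3q^2}\big)$.*

As a check, take the meson with $J=N_\psi=1$, $N_\alpha=0$ and $\Delta=3$. Then $k=m=\gamma=N=1$, and $K$ has rank one. The function $\tau_1$ is linear in $\xi$, and $\tau_2=-\varphi_1'$ is constant. The right-hand side of (4.1) is $\frac pq(2x_2-1)+\frac1t-2$, which vanishes as required.

### 4.2 Monodromy and conformal dimension

Since $\theta_1,\theta_2$ are integers, $\Delta\in\pm r+2\mathbb Z$ holds exactly when $\nu$ or $\nu+\gamma$ is an integer. In that case Theorem 1 and Section 2.3 show that $f_n$ or $(1-z)^\gamma f_n$ is a polynomial. The monodromy is then reducible.

Suppose instead that neither is an integer. By (A) and (B), the row $\eta$ of $u_n$ is an eigenvector of $\mathcal H$. The two entries of $\eta\Phi$ therefore solve the same Heun equation, and they are independent because $W\ne0$.

Their monodromies around $[0,t]$ and around $1$ are those of $\Phi$. By (C), the first is a nontrivial unipotent whose only invariant line is that of $\varphi$. The second does not preserve this line, since otherwise $\varphi_1/\varphi_2$ would be rational. The monodromy group is thus irreducible and contains a nontrivial unipotent, so its Zariski closure contains $SL_2(\mathbb C)$.

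**Corollary 4.** *If a mode has $\Delta\in\pm r+2\mathbb Z$, all its Heun equations have reducible monodromy and its Heun factors are elementary. Otherwise each of these equations has a differential Galois group containing $SL_2(\mathbb C)$, and has no nonzero Liouvillian solution.*

This is one precise form of the link between monodromy and the dual theory suggested in [1].

### 4.3 Towers above the chiral mesons

Take a sector of $Y^{p,q}$ with $J=N_\psi$ and all $\theta_i\ge0$. This includes the mesonic sectors of [5]. Then $M=n$ in Section 2.4, and the last term of (2.10) vanishes.

The ratio $\Pi''(1)/\Pi(1)$ lies between $n(n-1)/(1-x_1)^2$ and $n(n-1)/(1-x_2)^2$. The derivative (2.8) lies between $(1-x_2)/4$ and $(1-x_1)/4$. Using $\mu=(1-x_i)^2(x_i+\frac12)$, we find that the $n$-th excited level obeys
$$n(n-1)\,\frac{2+4x_1}{1-x_1}\ \le\ E_n-(r+2n)(r+2n+4)\ \le\ n(n-1)\,\frac{2+4x_2}{1-x_2}. \tag{4.2}$$

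Both bounds are independent of the charges. As $q/p\to0$, both tend to $2n(n-1)$, which is the exact value on $T^{1,1}$ [21]. Since $x_1>-\frac12$, we have $\Delta_n>r+2n$ for all $n\ge2$. The equal spacing $\Delta_n=r+2n$, reported in [5] on numerical grounds, therefore fails from the second excited level onwards.

### 4.4 The $Y^{\infty,q}$ limit

Let $p\to\infty$ with $q$ fixed. Theorem 1 gives $\Delta\ge|\theta_2-\theta_1|=p|N_\alpha|$. No finite eigenvalue with $N_\alpha\ne0$ therefore survives in the limit considered in [1].

Take $N_\alpha=0$ and $N_\psi=m\ge0$, so that $k=m=\gamma$. Fix $m$ and $n$, and let $J$ vary so that $3qJ^2/(2p)\to s$. Put $\kappa=\nu(\nu+3m+2)$, so that $E=3m(3m+4)+4\kappa$.

We have $t\sim q/p$ and $x_2\sim3t/4$. The min–max principle gives $\lambda_n=O(1+\kappa t)$, so the second equation in (4.1) forces $\kappa t\to s$. With $z=t\zeta$, equation (2.5) tends to the reduced confluent Heun equation
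$$\zeta(1-\zeta)f''+(m+1)(1-2\zeta)f'+s(1-\zeta)f=\lambda f. \tag{4.3}$$
For $s>0$ it has an irregular singularity at infinity.

The coefficients and weights of the quadratic forms converge with uniformly small relative error. Hence $\lambda_n$ tends to the $n$-th eigenvalue $\lambda_n(s)$ of (4.3). Substituting in (4.1) gives
$$E=3m(3m+4)+6(J-m)(J+m+1)+3s-6\lambda_n(s)+o(1). \tag{4.4}$$
For $s=0$ we have $\lambda_n=-n(n+2m+1)$, and (4.4) reproduces levels of $T^{1,1}$.

For $s>0$, define $\tau_j(\xi,s)$ by (3.1) and (3.2) on the interval $(0,s)$, with
$$\varphi_1={}_0F_1(;k+1;-z),\qquad\varphi_2=z\varphi_1',\qquad w=z^k .$$
This is a bordered version of the Bessel determinant of [22]. Appendix C shows that the zeros of $\tau_m$ correspond bijectively to all eigenvalues of (4.3), through
$$\lambda_n(s)=-s\,\partial_s\log\tau_{m+1}. \tag{4.5}$$
It also shows that $\sigma=s\,\partial_s\log\tau_m+km/2$ satisfies
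$$(s\sigma'')^2=k^2\sigma'^2+m^2(1+\sigma')^2+4\sigma'(1+\sigma')(\sigma-s\sigma'). \tag{4.6}$$
This is the $\sigma$-form of Painlevé III, equivalently of degenerate Painlevé V. The Stokes data are those of the Bessel equation.

## 5 Conclusion

The resonances that obstruct the generic isomonodromic method on $Y^{p,q}$ and $L^{a,b,c}$ also make the problem solvable. Because one exponent is an integer, the relevant Painlevé VI solution is a bordered determinant of Gauss functions. Its zeros can miss only Heun functions with $n>\nu$, and the geometry excludes exactly those from the Laplace spectrum. The result is a complete quantization condition, which extends to the irregular limit $p\to\infty$.

The condition (4.1) is transcendental, and we do not claim a closed formula for $\Delta$. We have not treated the orbifold limit $q\to p$. We have also not decided whether a long multiplet can have $\Delta\in\pm r+2\mathbb Z$. By Corollary 4, this is a question about polynomial solutions, of the kind raised in [6].

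## Appendix A. Action of the Heun operator on rows

We prove (A). Let $\eta$ be holomorphic at $z=1$. Then $\mathcal H\eta$ has at most a simple pole there, with residue proportional to $\eta(1)A_1(A_1+\gamma)$. This vanishes by the Cayley–Hamilton theorem. The same holds at $0$, because $A_0(A_0+k)=0$.

Write $\mathcal H=Q\partial^2+Q_1\partial+Q_0$. Since $D\varpi=0$,
$$\mathcal H(u\varpi\ell)=(\mathcal Hu)\varpi\ell+\varpi\big[Q(2u'\ell'+u\ell'')+Q_1u\ell'\big].$$
The possible singular parts of the second term are $-kQ'(0)u\varpi/z$ at $0$ and $-mQ'(t)u\varpi/(z-t)$ at $t$. Both are regular, because $\varpi=O(z^k)$ and $u\in\mathcal O_m$. Hence $\mathcal H\pi$ and $\mathcal HCu-C\mathcal Hu$ are entire.

At infinity write $\eta=\hat\eta\,z^{d}$, with $d=\operatorname{diag}(d_1,d_2)$ and $\hat\eta$ holomorphic. On $\hat\eta$, the operator $D$ acts with $A$ replaced by $d/z+z^dAz^{-d}$. Since $0\le d_1-d_2\le1$, this matrix is $\hat A/z+O(z^{-2})$ with $\hat A$ triangular. Its diagonal entries are
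$$N+d_1=\nu+m,\qquad -N-k-\gamma+d_2=-(\nu+k+\gamma+2).$$
These are the roots of the indicial polynomial of $\mathcal H$ at infinity. The term of order $z$ in $\mathcal H\hat\eta$ therefore vanishes, again by Cayley–Hamilton. So $\mathcal H$ preserves the growth condition in (3.3), which proves (A).

## Appendix B. The Gauss hypergeometric system

The Gauss equation with lower parameter $k+1$ has a logarithmic solution at $0$ unless an upper parameter lies in $\{1,\dots,k\}$. Neither $-N$ nor $N+k+\gamma+1$ does. Since $a_0\neq0$, the system is equivalent to the equation for $\varphi_1$. This proves the first part of (C).

Suppose $\varphi_1/\varphi_2$ is rational. Then $\varphi$ is a scalar function times a column $(p_1,p_2)^T$ of coprime polynomials. The system and $\varphi(0)\ne0$ force this scalar to be a multiple of $(1-z)^\varepsilon$, where $\varepsilon\in\{0,-\gamma\}$ is an eigenvalue of $A_1$.

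The growth exponent of $\varphi$ at infinity is at least $-\gamma$. It must therefore be $N$ rather than $-N-k-\gamma$. Hence
$$\deg p_1=N-\varepsilon>\deg p_2 .$$
In particular $N-\varepsilon$ is an integer, which completes (C).

If $\pi\varphi=0$ with $\pi\ne0$, then $\varphi_1/\varphi_2$ is rational and $p_1$ divides $\pi_2\neq0$. This is impossible for $\pi\in\mathcal V_{m+1}$, because $\deg\pi_2\le\lfloor m/2\rfloor<N$.

Now let $Ku_n=\pi\varphi$ with $\pi\in\mathcal V_m$. The nonzero row $\eta=Cu_n-\pi$ annihilates $\varphi$. The ratio $\varphi_1/\varphi_2=-\eta_2/\eta_1$ is then meromorphic on the whole sphere, hence rational.

It follows that $\eta=\Gamma\,(p_2,-p_1)$, where $\Gamma$ is holomorphic off $[0,t]$ and
$$\Gamma=O(z^{d_2-N+\varepsilon})=O(z^{\varepsilon-\nu-2}).$$
By its form in the disc, $\Gamma$ is a constant multiple of the Cauchy transform of $u_nw(1-z)^\varepsilon$. Its decay shows that this density is orthogonal on $(0,t)$ to all polynomials of degree at most $\nu-\varepsilon$. Hence $f_n$ has at least $\nu-\varepsilon+1$ zeros, and $n>\nu$.

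If also $u_n\in\mathcal V_m\varphi$, then $(1-z)^{-\varepsilon}f_n$ would be a polynomial of degree at most $\nu-\varepsilon$. It could not have that many zeros. This proves (B).

## Appendix C. The Bessel system

Here $t$ is replaced by $s$, $\mathcal O$ consists of entire functions, and
$$A=\begin{pmatrix}0&1/z\\-1&-k/z\end{pmatrix},\qquad \mathcal H=z(z-s)\Big[\partial^2+\Big(\frac{k+1}{z}+\frac{1-m}{z-s}\Big)\partial\Big]+z .$$
For $k=m$, the eigenfunctions are $(z-s)^mf_n(z/s)$, with $f_n$ from (4.3). The local arguments at $0$ and $s$ are unchanged, and the second Bessel solution of integer order contains a logarithm. Only the following steps at infinity differ.

**Fact (A).** Direct computation gives
$$\mathcal H\eta=z(z-s)\Big[\eta''+\frac{k+1}{z}\eta'+2\eta'A-\Big(\frac{\eta_2}{z},0\Big)\Big]+(1-m)zD\eta+s\eta .$$
For even $m$, the only term that could exceed the allowed growth is $z^{d_2+1}$ in the first entry. Its coefficient is proportional to $m-2-2d_2=0$. For odd $m$, it is $z^{d_1}$ in the second entry, with coefficient proportional to $2d_1+1-m=0$.

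**Fact (B).** The ratio $\varphi_1/\varphi_2$ has infinitely many zeros, so it is not rational. Hence $\pi\mapsto\pi\varphi$ is injective, and $Ku_n\notin\mathcal V_m\varphi$ for every $n$.

**The determinant (3.10).** Now $\det(\eta;D\eta)=O(z^{m-2})$, so
$$z\det(\eta;D\eta)=W(z-s)^{m-1}.$$
Section 3.3 then applies to all $n$. Setting $\zeta=1$ in (4.3) gives (4.5).

**The Lax pair.** We obtain
$$B=B_\infty+\frac{B_0}{z}+\frac{B_s}{z-s},\qquad U=-\frac{B_s}{z-s},$$
with $B_\infty$ constant and nilpotent. Since $Y$ is single-valued at infinity, $Y\Phi$ has the Stokes matrices of $\Phi$. The expansion $\operatorname{Tr}B^2=-2/z+O(z^{-2})$ gives $\operatorname{Tr}B_\infty(B_0+B_s)=-1$.

Equation (3.8) holds with $B_{\rm reg}=B_\infty+B_0/s$. For the traceless parts, the deformation equations give
$$\operatorname{Tr}B_sB_\infty=\sigma',\qquad\operatorname{Tr}B_0B_s=\sigma-s\sigma',\qquad s\sigma''=\operatorname{Tr}[B_0,B_s]B_\infty .$$
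The Gram identity used for (3.9) now yields (4.6).
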